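\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\def\M{\mathcal M}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bE{\mathbb E}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\begin{center}
{\Large\bfseries Point distributions in compact metric spaces:\\[4pt] bounds for every centre}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Skriganov proved that a $d$-rectifiable metric space contains $N$ points whose squared discrepancy in balls, averaged over centres and radii, is $O(N^{1-1/d})$. We show that for $d>1$ this bound holds for \emph{every} centre, with no logarithmic loss, and for all initial segments of one infinite sequence. Rectifiability is replaced by a bound on packing numbers, and the measure is arbitrary. The bound for sums of distances is also extended to sequences (Theorem 1.1).

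The result extends to all $L_p$-norms and to singular measures on the radii (Theorem 1.2). In particular, on any compact Riemannian manifold of dimension $d\ge2$ one can achieve discrepancy $O(N^{1/2-1/(2d)})$ in all balls of a prescribed radius.

We prove that the exponents are optimal, and that in general the factor $(\log N)^{1/2}$ is unavoidable when the supremum is taken over both centres and radii (Theorem 1.3).

\section*{Contents}

\noindent 1. Introduction

\noindent 2. A balancing theorem

\noindent 3. Halving of point distributions

\noindent 4. Construction of sequences. Proof of Theorems 1.1 and 1.2

\noindent 5. Construction of extremal metrics. Proof of Theorem 1.3

\noindent References

\section{Introduction}

Throughout, $\M$ is a compact metric space of diameter at most $1$ with metric $\rho$, $\mu$ is a Borel probability measure on $\M$, and $\xi$ is a Borel probability measure on the segment $[0,1]$ of radii. Balls are closed: $B_r(y)=\{x:\rho(x,y)\le r\}$. Points of a distribution $\D_N=\{x_1,\dots,x_N\}$ are counted with multiplicity. The sum of distances, the mean distance and the discrepancy in a set $E\subset\M$ are
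\[
\rho[\D_N]=\sum_{i,j=1}^N\rho(x_i,x_j),\qquad
\langle\rho\rangle=\iint\rho\,d\mu\,d\mu,
\]
\[
\Lambda[E,\D_N]=\#(\D_N\cap E)-N\mu(E).
\]

The space is $d$-rectifiable if $\mu$ is the image, under an injective Lipschitz map, of an absolutely continuous measure on a subset of $[0,1]^d$. For such spaces, and under the condition
\begin{equation}\label{lip}
\xi([a,b))\le c_0(b-a),\qquad a\le b,
\end{equation}
Skriganov \cite[Theorem 1.1]{S1} proved that for each $N$ each of the bounds
\begin{gather}
\rho[\D_N]\ge N^2\langle\rho\rangle-CN^{1-\frac1d},\label{oldsum}\\
\int_\M\int_0^1\Lambda[B_r(y),\D_N]^2\,d\xi(r)\,d\mu(y)\le CN^{1-\frac1d}\label{olddisc}
\end{gather}
is satisfied by some distribution. For spheres these bounds go back to Alexander \cite{A} and Stolarsky \cite{St}. Their order is exact for spheres by a theorem of Beck \cite{B}; see \cite{S2} for the other two-point homogeneous spaces.

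Stronger norms were studied by Brandolini, Chen, Colzani, Gigante and Travaglini \cite{BCCGT} and by Skriganov \cite{S3}. Suppose that $\M$ is connected and
\begin{equation}\label{AB}
c_1^{-1}r^d\le\mu(B_r(y))\le c_1r^d,\qquad
|\mu(B_r(y))-\mu(B_{r'}(y))|\le c_1|r-r'|
\end{equation}
for $y\in\M$ and $r,r'\in[0,1]$. Compact Riemannian manifolds satisfy \eqref{AB}. It is shown in \cite{S3} that then, for any $\xi$ and $2\le p<\infty$, the $L_p(\mu\times\xi)$-norm of the discrepancy can be made at most $C\sqrt p\,N^{1/2-1/(2d)}$, and that one can achieve
\begin{equation}\label{oldsup}
\sup_{y,r}|\Lambda[B_r(y),\D_N]|\le CN^{\frac12-\frac1{2d}}(\log N)^{\frac12}.
\end{equation}
These proofs place one random point in each cell of a partition. The points therefore depend on $N$, and control of all centres costs a logarithm. Matou\v sek \cite{M} obtained bounds without the logarithm for set systems with shatter function $O(m^d)$, such as Euclidean balls of one radius. Balls in a general metric space obey no such combinatorial restriction.

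Our first theorem removes the average over centres from \eqref{olddisc}. A set is $t$-\emph{separated} if its points are at mutual distances at least $t$. For an infinite sequence, $\D_N$ denotes its first $N$ terms.

\begin{theorem}
Let $d>1$, and suppose that every $t$-separated subset of $\M$, $0<t\le1$, has at most $At^{-d}$ points. Let $\mu$ be arbitrary.

{\rm(i)} If $\xi$ satisfies \eqref{lip}, there is a sequence in $\M$ such that for all $N$
\begin{equation}\label{main}
\sup_{y\in\M}\int_0^1\Lambda[B_r(y),\D_N]^2\,d\xi(r)\le C(A,d,c_0)\,N^{1-\frac1d}.
\end{equation}

{\rm(ii)} There is a sequence in $\M$, possibly a different one, which satisfies \eqref{oldsum} for all $N$ with $C=C(A,d)$.
\end{theorem}

The theorem applies to the support of $\mu$ in any $d$-rectifiable space with $d\ge2$. In \cite{S1} the measure $\xi$ lives on the set $T$ of values of $\rho$, and \eqref{lip} is required only for $a,b\in T$. This case reduces to ours. Interpolate $a\mapsto\xi([0,a))$ linearly across the gaps of $T$, where the balls do not change, and discard the atom at $\max T$, where the discrepancy vanishes. Thus we recover \eqref{oldsum} and \eqref{olddisc}, though not the explicit constants of \cite{S1}. The restriction $d>1$ is necessary: by Roth's theorem \cite{R}, the left side of \eqref{main} is unbounded for every sequence in $[0,1]$ when $\mu$ and $\xi$ are Lebesgue measure.

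Part (i) is a special case of a theorem that covers both \eqref{lip} and \eqref{AB}. Its hypothesis concerns the shells
\[
S(y,r,s)=\{x\in\M:|\rho(x,y)-r|\le s\}.
\]

\begin{definition}
Let $0<\alpha\le1$ and $d>\alpha$. The triple $(\M,\mu,\xi)$ is $(d,\alpha)$-admissible with constant $A$ if
\begin{equation}\label{adm}
\int\mu(S(y,r,s))\,d\xi(r)\le As^\alpha,\qquad
\int\#(Z\cap S(y,r,s))\,d\xi(r)\le As^\alpha t^{-d}
\end{equation}
for all $y\in\M$, $0<t\le s\le1$ and all $t$-separated $Z\subset\M$. It is uniformly $(d,\alpha)$-admissible if these bounds hold for each $r\in[0,1]$, without integration.
\end{definition}

For $s=1$ the shell is all of $\M$. Hence \eqref{adm} implies $\#Z\le At^{-d}$, and it remains true for $s>1$. There are two basic examples.

(a) If $\#Z\le Ct^{-d}$ for all $t$-separated $Z$, and $\xi([a,b])\le C(b-a)^\alpha$ for all $a\le b$, then the triple is $(d,\alpha)$-admissible for every $\mu$, by Fubini's theorem.

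(b) If \eqref{AB} holds with $d>1$, the triple is uniformly $(d,1)$-admissible for every $\xi$. Indeed, the balls $B_{t/3}(z)$, $z\in Z\cap S(y,r,s)$, are disjoint and lie in $S(y,r,2s)$.

\begin{theorem}
{\rm(i)} If $(\M,\mu,\xi)$ is $(d,\alpha)$-admissible, there is a sequence in $\M$ such that for all $N$ and all $2\le p<\infty$
\begin{equation}\label{Lp}
\sup_{y}\Big(\int|\Lambda[B_r(y),\D_N]|^p\,d\xi(r)\Big)^{1/p}\le C_pN^{\frac12-\frac{\alpha}{pd}}.
\end{equation}

{\rm(ii)} If the triple is uniformly $(d,\alpha)$-admissible, there is a sequence such that for all $N$ and all $2\le p<\infty$ both
\begin{align}
\sup_{y}\Big(\int|\Lambda[B_r(y),\D_N]|^p\,d\xi(r)\Big)^{1/p}&\le C\sqrt p\,N^{\frac12-\frac{\alpha}{2d}},\label{unify}\\
\sup_{r}\Big(\int|\Lambda[B_r(y),\D_N]|^p\,d\mu(y)\Big)^{1/p}&\le C\sqrt p\,N^{\frac12-\frac{\alpha}{2d}}.\label{unifr}
\end{align}

Here $C$ depends only on $A,d,\alpha$, and $C_p$ also on $p$. If $\mu$ has no atoms, the terms of the sequences can be taken distinct.
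\end{theorem}

By \eqref{unifr}, a single sequence gives the $L_p$-bounds of \cite{S3}, for $d>1$, for all $N$, all $p$ and all measures on the radii. Taking $\xi$ uniform on $k$ radii and $p=2+\log k$ in \eqref{unify}, we get the following.

\begin{corollary}
Let $\M$ satisfy \eqref{AB} with $d>1$; for instance, let $\M$ be a compact Riemannian manifold of dimension $d\ge2$. For any radii $r_1,\dots,r_k$ there is a sequence such that for all $N$
\[
\max_{i\le k}\ \sup_{y\in\M}|\Lambda[B_{r_i}(y),\D_N]|\le C(c_1,d)\,(\log 2k)^{\frac12}N^{\frac12-\frac1{2d}}.
\]
\end{corollary}

One may ask whether the loss in \eqref{Lp} for $p>2$ is real, and whether the average over radii can be removed as well. The next theorem answers both questions.

\begin{theorem}
Let $d\ge2$ be an integer, and let $\mu$ be normalized Lebesgue measure on the box $\M=[0,1]\times[0,\frac13]^{d-1}$. There are two metrics on $\M$, both bi-Lipschitz equivalent to the Euclidean one, with the following properties for some $c>0$, all large $N$ and all distributions $\D_N$.

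{\rm(i)} For the first metric, with $r_0=7/30$, every $\xi$ and every $p\ge2$,
\[
\sup_{y}\Big(\int|\Lambda[B_r(y),\D_N]|^p\,d\xi(r)\Big)^{1/p}\ge \frac{cN^{1/2}}{\log N}\ \xi\big([r_0,r_0+cN^{-1/d}]\big)^{1/p}.
\]

{\rm(ii)} The second metric satisfies \eqref{AB}, and
\[
\sup_{y,r}|\Lambda[B_r(y),\D_N]|\ge cN^{\frac12-\frac1{2d}}(\log N)^{\frac12}.
\]
\end{theorem}

Take in (i) a measure $\xi$ with density proportional to $(r-r_0)^{\alpha-1}$ on $[r_0,1]$. It follows that the exponent in \eqref{Lp} is optimal for all $p$ and $\alpha$, already among $d$-rectifiable spaces. In particular, under \eqref{lip} alone, $p=2$ is the largest exponent for which the order $N^{1/2-1/(2d)}$ holds for every centre. The point mass at $r_0$ shows that some condition on $\xi$ is needed in Theorem 1.1. Part (ii) shows that \eqref{oldsup} is exact in the class of spaces for which it was proved in \cite{S3}. We make no claim about the exactness of \eqref{oldsup} on spheres or other smooth manifolds.

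The upper bounds are proved by repeatedly halving a large random sample along a matching. This scheme is classical, see \cite{MWW,Mbook}, and its combination with chaining follows \cite{M}. The partial colourings of \cite{Sp,M} are ill suited to \eqref{adm}, because the points left uncoloured may concentrate in shells. We colour all points at once, using the method by which Guo, Fang and Lu \cite{GFL} recently proved the Koml\'os conjecture.

Section 2 contains the required balancing theorem (Theorem 2.1). In Section 3 we use it to halve a distribution (Lemma 3.1). The sequences are constructed in Section 4, and the metrics of Theorem 1.3 in Section 5.

\section{A balancing theorem}

In this section all constants are absolute.

\begin{theorem}
For each $\gamma$ in a finite index set, let $f_{\gamma1},\dots,f_{\gamma n}$ be real measurable functions on a space with a finite measure $\xi_\gamma$. Let $K_\gamma,k_\gamma>0$ and $\eta_\gamma\ge1$ satisfy
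\[
\sum_if_{\gamma i}^2\le K_\gamma\ \text{ everywhere},\qquad \sum_i\int f_{\gamma i}^2\,d\xi_\gamma\le k_\gamma,
\]
\begin{equation}\label{col}
\sum_\gamma \frac{e^{-\eta_\gamma^2}}{k_\gamma}\int f_{\gamma i}^2\,d\xi_\gamma\le1,\qquad i=1,\dots,n.
\end{equation}
Then there are signs $\eps_i=\pm1$ such that for all $\gamma$ and all $2\le p<\infty$
\[
\Big\|\sum_i\eps_if_{\gamma i}\Big\|_{L_p(\xi_\gamma)}\le C_0\,\eta_\gamma\sqrt p\ K_\gamma^{\frac12-\frac1p}k_\gamma^{\frac1p}.
\]
\end{theorem}

We use two known results. The first is Royen's Gaussian correlation inequality \cite{Ro}: the standard Gaussian measure $\Gamma$ on $\bR^n$ satisfies $\Gamma(E\cap E')\ge\Gamma(E)\Gamma(E')$ for convex sets $E,E'$ symmetric about the origin.

The second is due to Karingula and Lovett \cite[Lemma 1.4]{KL}, who simplified the argument of \cite{GFL}. They state it for finitely supported measures, so we repeat their proof in the form we need. The norm of a measure is its total variation.

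\begin{lemma}
Let $P$ be a probability measure on $\bR^m$ with finite first moment and mean $b$, concentrated on a Borel set $E$. Let $v_1,\dots,v_n\in\bR^m$ satisfy $\|P-P(\cdot+6v_i)\|\le2/3$. Then $b+\sum\eps_iv_i\in\operatorname{conv}E$ for some signs $\eps_i$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $m$ at once. For $n=0$ the claim is the standard fact that $b\in\operatorname{conv}E$. Let $n\ge1$ and $v=v_n$. Denote by $P_\pm$ and $E_\pm$ the translates of $P$ and $E$ by $\pm3v$. The probability measure
\[
Q=\tfrac12\max(P_+,P_-)\otimes\delta_0+\tfrac12\min(P_+,P_-)\otimes\delta_1
\]
on $\bR^{m+1}$ is concentrated on
\[
E'=\big((E_+\cup E_-)\times\{0\}\big)\cup\big((E_+\cap E_-)\times\{1\}\big).
\]
Its mean is $(b,\beta)$, where $\beta=\frac12-\frac14\|P_+-P_-\|\ge\frac13$. Sorting two numbers does not increase $\ell_1$-distances, so $Q$ satisfies the hypothesis for the vectors $(v_i,0)$, $i<n$. Thus some point $(b+\sum_{i<n}\eps_iv_i,\beta)$ is a convex combination of points of $E'$.

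In this combination the points $(x,0)$ have total weight $1-\beta$. Moving each such $x$ by $\pm3v$ into $E$ shifts the combination by $av$, where $|a|\le2$. The points $(x,1)$ have total weight $\beta$, and for them both $x\pm3v$ lie in $E$. Splitting their weights between these two positions produces any further shift $a'v$ with $|a'|\le1$. Choose $a'$ so that $a+a'=\pm1$.
\end{proof}

We verify the hypothesis of the lemma by bounding Fisher information, an idea of Smirnov and Vershynin \cite{SV} on which \cite{GFL} also builds. For another combination of \cite{GFL} with Gaussian estimates see \cite{AS}.

\begin{proof}[Proof of Theorem 2.1]
Replacing $f_{\gamma i}$ by $K_\gamma^{-1/2}f_{\gamma i}$ and $\xi_\gamma$ by $(K_\gamma/k_\gamma)\xi_\gamma$, we may assume that $K_\gamma=k_\gamma=1$. By H\"older's inequality it suffices to treat even $p$. Since there are finitely many sign vectors, it suffices to treat an arbitrary finite set of even $p$.

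For a pair $\tau=(\gamma,p)$ and $g\in\bR^n$ put $H=e^2\eta_\gamma\sqrt p$, $F_g=\sum_ig_if_{\gamma i}$, and
\[
V_\tau(g)=H^{-p}\int F_g^p\,d\xi_\gamma,\qquad
W_{\tau i}(g)=H^{-p}\int F_g^{p-2}f_{\gamma i}^2\,d\xi_\gamma .
\]
The polynomial $V_\tau$ is even and convex. We have $\partial_i^2V_\tau=p(p-1)W_{\tau i}$ and, by the Cauchy--Schwarz inequality, $(\partial_iV_\tau)^2\le p^2V_\tau W_{\tau i}$. With $m=p\eta_\gamma^2\ge p$, Minkowski's inequality gives
\[
\Big(\int\|F_g\|_p^m\,d\Gamma(g)\Big)^{1/m}\le\sqrt m\,\Big\|\Big(\sum_if_{\gamma i}^2\Big)^{1/2}\Big\|_p\le\sqrt m=e^{-2}H .
\]
Therefore
\begin{equation}\label{tail}
\Gamma\{V_\tau\ge1\}\le e^{-2p\eta_\gamma^2}.
\end{equation}

Let $\varphi(v)=(1-(v-1)_+^3)_+^3$. This function is $C^2$, non-increasing and log-concave. It equals $1$ for $v\le1$ and $0$ for $v\ge2$, and $\varphi'$, $\varphi''$, $\varphi'^2/\varphi$ are bounded for $v<2$. Thus $\varphi_\tau=\varphi(V_\tau)$ is even and log-concave, and where it is positive,
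\begin{equation}\label{barrier}
-\varphi_\tau\,\partial_i^2\log\varphi_\tau\le Cp^2W_{\tau i}\,\mathbf 1_{\{V_\tau\ge1\}}.
\end{equation}

Let $P$ be the probability measure proportional to $\prod_\tau\varphi_\tau\,d\Gamma$. Define $P_\tau$ in the same way with the factor $\varphi_\tau$ omitted, and write $\bE_\tau$ for its expectation. The correlation inequality, applied to the level sets of the remaining product, gives $P_\tau(E)\ge\Gamma(E)$ for every symmetric convex $E$. Hence \eqref{tail} holds for $P_\tau$, and so $\bE_\tau\varphi_\tau\ge1/2$. For the same reason, absolute moments of linear forms under $P_\tau$ do not exceed the Gaussian ones, so that $\bE_\tau F_g^{2p-4}\le(2p)^{p-2}\le H^{2p-4}$ pointwise. By the Cauchy--Schwarz inequality,
\begin{equation}\label{contact}
\bE_\tau\big[W_{\tau i}\mathbf 1_{\{V_\tau\ge1\}}\big]\le e^{-p\eta_\gamma^2}\int f_{\gamma i}^2\,d\xi_\gamma .
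\end{equation}

Let $\psi$ be the Lebesgue density of $P$. It is positive exactly on the convex set $E=\bigcap_\tau\{V_\tau<2\}$. It is of class $C^2$, and together with its first two derivatives it vanishes outside $E$ and decays rapidly. So $\int_E\partial_i^2\psi=0$. Using \eqref{barrier}, \eqref{contact} and \eqref{col}, we find
\[
\int_E\frac{(\partial_i\psi)^2}{\psi}=-\int_E\psi\,\partial_i^2\log\psi
\le1+C\sum_\gamma\sum_{p\ge2}p^2e^{-p\eta_\gamma^2}\int f_{\gamma i}^2\,d\xi_\gamma\le C'.
\]
Consequently $\|\partial_i\psi\|_1\le\sqrt{C'}$. Lemma 2.1 applies with $b=0$ and $v_i=he_i$, where $e_i$ are the coordinate vectors and $h=1/(9\sqrt{C'})$. It gives a sign vector $\eps$ with $h\eps\in E$. This implies $\|F_\eps\|_p\le\sqrt2H/h$ for all $\tau$.
\end{proof}

\section{Halving of point distributions}

Let $(\M,\mu,\xi)$ be $(d,\alpha)$-admissible. In this section and the next, constants may depend on $A,d,\alpha$. To treat both parts of Theorem 1.2 together, put
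\[
\theta=1/p\ \text{ in the general case},\qquad \theta=1/2\ \text{ in the uniform case}.
\]
We write $\nu_X$ for the counting measure of a distribution $X$, and $\chi(E,\cdot)$ for the indicator of $E$.

Fix an integer $L\ge2$ and put $\delta=2^{-L}$. For $0\le j\le L$ let $Z_j$ be a maximal $2^{-j}$-separated subset of $\M$, and let $R_j=2^{-j}\bZ\cap[0,1]$. Let $\F$ be the family of sets
\[
\{x:a\le\rho(x,z)\le b\},\qquad z\in Z_L,\quad a,b\in\delta\bZ.
\]
It is finite, and $\log\#\F\le CL$. We call an $n$-point distribution $X$ \emph{regular} with constant $A_1$ if
\[
\nu_X(F)\le4n\mu(F)+A_1L,\qquad F\in\F.
\]
Some member of $\F$ lies between $S(y,r,s)$ and $S(y,r,s+3\delta)$. Hence a regular distribution satisfies
\begin{equation}\label{shell}
\nu_X(S(y,r,s))\le4n\mu(S(y,r,4s))+A_1L,\qquad s\ge\delta.
\end{equation}

\begin{lemma}
Let $X$ be a regular distribution of $n\le2^{\alpha L}$ points, with $n$ even. Then $X$ can be split into two parts $X_\pm$ of $n/2$ points such that $\sigma=\nu_{X_+}-\nu_{X_-}$ satisfies
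\begin{equation}\label{halfF}
|\sigma(F)|\le C_1\sqrt{L\,\nu_X(F)},\qquad F\in\F,
\end{equation}
with $C_1$ independent of $A_1$, and, for all $z\in Z_L$ and $p\ge2$,
\begin{equation}\label{halfB}
\Big(\int|\sigma(B_r(z))|^p\,d\xi(r)\Big)^{1/p}\le C(\theta,A_1)\sqrt p\,\big(n^{\frac12-\frac{\theta\alpha}d}+n^{\frac12-\theta}L^3\big).
\end{equation}
In the uniform case the same bound also holds for $(\int|\sigma(B_r(y))|^p\,d\mu(y))^{1/p}$, for all $r\in R_L$.
\end{lemma}

\begin{proof}
\emph{The matching.} Divide $X$ into pairs greedily, each time removing two closest remaining points. For $0\le i<L$ let $\Pi_i$ consist of the pairs of length in $(2^{-i-1},2^{-i}]$, and let $\Pi_L$ consist of the remaining pairs. Let $X_i$ be the distribution of the endpoints of $\Pi_i$. For $i<L$ it is $2^{-i-1}$-separated, because all its points were still present when the first pair of $\Pi_i$ was removed.

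For $0\le i\le j\le L$ write $t=2^{-i}$, $s=2^{-j}$, and define
\[
\kappa_{ij}=\min\big\{(sn^{1/d})^\alpha,\ (tn^{1/d})^{\alpha-d}\big\}.
\]
Then $2^{-L}\le\kappa_{ij}\le1$. If $\kappa_{ij}\ge2^{-m}$, then
$2^{-m/\alpha}\le sn^{1/d}\le tn^{1/d}\le2^{m/(d-\alpha)}$, which holds for at most $C(m+1)^2$ pairs $(i,j)$. Hence
\begin{equation}\label{kappa}
\sum_{i\le j}\kappa_{ij}^{\,\beta}\le C(\beta)\qquad\text{for every }\beta>0.
\end{equation}
For all $y\in\M$ and a suitable $C_2=C_2(A_1)\ge1$ we have
\begin{equation}\label{kij}
2\int\nu_{X_i}(S(y,r,2s))\,d\xi(r)\le k_{ij}:=C_2\big(\kappa_{ij}n^{1-\frac\alpha d}+L\big).
\end{equation}
Indeed, the integral is at most $C(ns^\alpha+A_1L)$ by \eqref{shell} and \eqref{adm}. For $i<L$ it is also at most $Ct^{\alpha-d}$, by the separation of $X_i$ and \eqref{adm}. For $i=L$ we have $ns^\alpha\le1$. In the uniform case \eqref{kij} holds for each $r$, without integration.

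\emph{The functions to be balanced.} We apply Theorem 2.1 with one sign $\eps_\pi$ for each pair $\pi=(a,b)$. We put $a$ in $X_+$ and $b$ in $X_-$ if $\eps_\pi=1$, and conversely otherwise. Then $\sigma(B_r(y))=\sum_\pi\eps_\pi D_\pi(y,r)$, where
\[
D_\pi(y,r)=\chi(B_r(y),a)-\chi(B_r(y),b).
\]
There are three kinds of indices $\gamma$.

1. Let $\gamma=F\in\F$, with $\nu_X(F)>0$. Take the constants $\chi(F,a)-\chi(F,b)$ on a one-point probability space, $K_\gamma=k_\gamma=\nu_X(F)$, and $\eta_\gamma^2=\log(3\#\F)$. These indices contribute at most $1/3$ to the sum in \eqref{col}.

2. Let $\gamma=(i,j,z)$, where $i\le j$ and $z\in Z_j$. The measure is $\xi$, and $f_{\gamma\pi}=0$ unless $\pi\in\Pi_i$. For $\pi\in\Pi_i$ put
\[
f_{\gamma\pi}(r)=D_\pi(z,r)\ \text{ if }j=i,\qquad
f_{\gamma\pi}(r)=D_\pi(z,r)-D_\pi(z',r)\ \text{ if }j>i,
\]
where $z'$ is a fixed point of $Z_{j-1}$ nearest to $z$. In both cases the triangle inequality gives
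\begin{equation}\label{fbound}
f_{\gamma\pi}(r)^2\le2\chi(S(z,r,2s),a)+2\chi(S(z,r,2s),b).
\end{equation}
By \eqref{kij} we may take $k_\gamma=k_{ij}$, with $K_\gamma=2n$ in the general case and $K_\gamma=k_{ij}$ in the uniform case. Since $\rho$ is symmetric, $a\in S(z,r,2s)$ if and only if $z\in S(a,r,2s)$. So \eqref{fbound} and \eqref{adm}, applied to $Z_j$, show that for fixed $\pi$ and $j$
\begin{equation}\label{column}
\sum_{z\in Z_j}\int f_{\gamma\pi}^2\,d\xi\le Cs^{\alpha-d}.
\end{equation}

3. In the uniform case only, let $\gamma=(i,j,r)$, where $i\le j$ and $r\in R_j$. The measure is $\mu$, and again $f_{\gamma\pi}=0$ unless $\pi\in\Pi_i$. For $\pi\in\Pi_i$, let $f_{\gamma\pi}(y)$ be $D_\pi(y,r)$ if $j=i$, and $D_\pi(y,r)-D_\pi(y,r')$ if $j>i$, where $r'$ is a fixed point of $R_{j-1}$ nearest to $r$. The bound \eqref{fbound} holds with $y$ in place of $z$, so we may take $K_\gamma=k_\gamma=k_{ij}$. For given $y$, a point lies in at most five of the shells $S(y,r,2s)$, $r\in R_j$. Thus $\sum_{r\in R_j}\int f_{\gamma\pi}^2\,d\mu\le20\le20s^{\alpha-d}$, the analogue of \eqref{column}.

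For indices of the second and third kinds define $\eta_\gamma=\eta_{ij}$ by
\[
e^{-\eta_{ij}^2}=c\,\kappa_{ij}^{1+d/\alpha},
\]
with a small constant $c$. Since $(sn^{1/d})^\alpha\ge\kappa_{ij}$, we have $s^{\alpha-d}/k_{ij}\le\kappa_{ij}^{-d/\alpha}$. For $\pi\in\Pi_i$ these indices therefore contribute at most $Cc\sum_j\kappa_{ij}$ to \eqref{col}. By \eqref{kappa}, this is below $2/3$ if $c$ is small enough. So Theorem 2.1 applies.

\emph{Summation.} The indices of the first kind give \eqref{halfF}. For $z\in Z_L$ form the chain $z_L=z$, $z_{j-1}=z_j'$. Then
\[
\sigma(B_r(z))=\sum_{i\le j}\ \sum_\pi\eps_\pi f_{(i,j,z_j)\pi}(r).
\]
In both cases $K_\gamma^{1/2-1/p}k_\gamma^{1/p}\le2n^{1/2-\theta}k_{ij}^\theta$. Hence the left side of \eqref{halfB} is at most
\[
C(A_1)\sqrt p\ n^{\frac12-\theta}\sum_{i\le j}\eta_{ij}\big(\kappa_{ij}^\theta\,n^{\theta-\frac{\theta\alpha}d}+L^\theta\big).
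\]
Now $\eta_{ij}^2\le C\log(2/\kappa_{ij})\le CL$, so \eqref{kappa} with $\beta=\theta/2$ yields \eqref{halfB}. The last assertion follows from the same summation along a chain of radii, using the indices of the third kind.
\end{proof}

\section{Construction of sequences. Proof of Theorems 1.1 and 1.2}

Let $N=2^q$, $q\ge1$, and let $X$ be a distribution of $N^2$ points. Suppose that $X$ is split into equal parts $X_\pm$, that each part is split again, and so on down to single points. Call $X$ and all the resulting parts \emph{nodes}. For a node $Y$ with more than one point put $\sigma_Y=\nu_{Y_+}-\nu_{Y_-}$. Order $X$ so that $Y_+$ always precedes $Y_-$, and let $X^m$ consist of the first $m$ points.

\begin{lemma}
For each $m\le N$ there are nodes $Y_n$ of sizes $n=2,4,\dots,N^2$ and numbers $0\le a_n\le\min\{1,N/n\}$ such that
\[
\omega_m:=\nu_{X^m}-mN^{-2}\nu_X=\sum_na_n\sigma_{Y_n}.
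\]
\end{lemma}

\begin{proof}
For a node $Y$ of size $n$ put $\omega(Y,m)=\nu_{Y^m}-\frac mn\nu_Y$. Then
\[
\omega(Y,m)=\begin{cases}\omega(Y_+,m)+\frac mn\sigma_Y,& m\le n/2,\\[2pt]
\omega(Y_-,m-\frac n2)+(1-\frac mn)\sigma_Y,& m>n/2.\end{cases}
\]
Iterate, starting from $Y=X$. For one-point nodes $\omega$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
We first construct a block of $N=2^q$ points. Take $L=\lceil2q^2/\alpha\rceil$, so that $N^2\le2^{\alpha L}$ and $\delta^\alpha\le2^{-2q^2}$. Let $X$ consist of $N^2$ independent points with law $\mu$. By the inequalities of Hoeffding and Chernoff, with positive probability all $F\in\F$ satisfy
\begin{equation}\label{sample}
|\nu_X(F)-N^2\mu(F)|\le C_3N\sqrt L,\qquad \nu_X(F)\le2N^2\mu(F)+C_3L.
\end{equation}
Fix such an $X$, and split it repeatedly by Lemma 3.1 with $A_1=2C_3+18C_1^2$.

We must check that every node is regular. If a node $Y$ of size $n$ has been split by the lemma, then \eqref{halfF} gives
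\[
\Big(\frac{\nu_{Y_\pm}(F)}{n/2}\Big)^{1/2}\le\Big(\frac{\nu_Y(F)}n\Big)^{1/2}+C_1\Big(\frac Ln\Big)^{1/2}.
\]
Summing over the ancestors of a node $Y$ of size $n$, we obtain
\[
\big(\nu_Y(F)/n\big)^{1/2}\le\big(2\mu(F)+C_3LN^{-2}\big)^{1/2}+3C_1(L/n)^{1/2}.
\]
Squaring shows that $Y$ is regular with constant $A_1$. So the splitting can be continued to the end.

Our block is the ordered node $X^N$. Let $m\le N$ and $z\in Z_L$. By Lemma 4.1 and \eqref{halfB},
\begin{equation}\label{omega}
\begin{split}
\Big(\int|\omega_m(B_r(z))|^p\,d\xi(r)\Big)^{1/p}
&\le C(\theta)\sqrt p\,\big(N^{\frac12-\frac{\theta\alpha}d}+qN^{\frac12-\theta}L^3\big)\\
&\le C'(\theta)\sqrt p\,N^{\frac12-\frac{\theta\alpha}d},
\end{split}
\end{equation}
since $\alpha<d$ and $L=O(\log^2N)$. In the uniform case the same bound holds for the $L_p(\mu)$-norm of $y\mapsto\omega_m(B_r(y))$, for each $r\in R_L$.

To pass to arbitrary centres and radii, suppose that $\rho(y,y')+|r-r'|\le\delta$. The balls $B_r(y)$ and $B_{r'}(y')$ differ only inside $S(y,r,\delta)$, and \eqref{shell} bounds the number of points of $X^N$ in this shell. Moreover, $B_{r'}(y')$ lies between two members of $\F$ whose difference is contained in $S(y,r,4\delta)$, and \eqref{sample} applies to both of them. Since $\nu_{X^m}-m\mu=\omega_m+m(N^{-2}\nu_X-\mu)$, we get
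\begin{equation}\label{approx}
\big|\Lambda[B_r(y),X^m]-\omega_m(B_{r'}(y'))\big|\le CL+CN\mu(S(y,r,4\delta)).
\end{equation}
In the uniform case the last term is at most $CN\delta^\alpha\le C$. In the general case its $L_p(\xi)$-norm is at most $CN\delta^{\alpha/p}\le C_p$, by \eqref{adm} and $\mu\le1$.

Use \eqref{approx} with $y'\in Z_L$ and $r'=r$, and in the uniform case also with $y'=y$ and $r'\in R_L$. Together with \eqref{omega}, this shows that for every initial segment of the block the norms in the theorem are at most
\[
C(\theta)\sqrt p\ 2^{q(\frac12-\frac{\theta\alpha}d)}.
\]

Finally, write the blocks for $q=1,2,\dots$ one after another. For arbitrary $N$, the first $N$ terms are a union of initial segments of blocks with $2^q\le N+1$. Discrepancy is additive, and $\frac12-\frac{\theta\alpha}d\ge\frac12-\frac\alpha{2d}>0$. Summing a geometric progression proves \eqref{Lp}, \eqref{unify} and \eqref{unifr}. If $\mu$ has no atoms, each sample almost surely consists of distinct points and avoids the earlier blocks.
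\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Part (i) is Theorem 1.2(i) with $\alpha=1$ and $p=2$, by example (a) of Section 1.

For (ii), let $\mu_0$ maximize $\iint\rho\,d\mu\,d\mu$ over all probability measures, and let $I\ge\langle\rho\rangle$ be the maximum. We recall the classical variational argument, cf.\ \cite{Bj}. The first variation gives $\int\rho(x,y)\,d\mu_0(y)\le I$ for all $x$, and hence equality on the support of $\mu_0$. The second variation gives $\iint\rho\,d\sigma\,d\sigma\le0$ for $\sigma=f\mu_0$, where $f$ is bounded and has mean zero. By weak approximation the same holds for all signed measures of total mass zero on the support. On such measures $\|\sigma\|_*=(-\iint\rho\,d\sigma\,d\sigma)^{1/2}$ is therefore a Hilbert seminorm, and for distributions in the support
\begin{equation}\label{energy}
\|\nu_{\D_N}-N\mu_0\|_*^2=N^2I-\rho[\D_N].
\end{equation}

Let $N=2^q$. Averaging \eqref{energy} over independent points, we find $N^2$ points $X$ in the support with $\|\nu_X-N^2\mu_0\|_*\le N$. Match a node $Y$ of size $n$ greedily, as in Lemma 3.1, and split it by independent random signs. The mean of $\|\sigma_Y\|_*^2$ is twice the total length of the pairs, which is at most
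\[
C\sum_{i\ge0}2^{-i}\min\{n,2^{id}\}\le Cn^{1-\frac1d}.
\]
So all nodes can be split with $\|\sigma_Y\|_*\le Cn^{1/2-1/(2d)}$. Lemma 4.1 gives $\|\nu_{X^m}-m\mu_0\|_*\le CN^{1/2-1/(2d)}$ for $m\le N$. Concatenating the blocks as before and using \eqref{energy}, we obtain \eqref{oldsum} for all $N$.
\end{proof}

\section{Construction of extremal metrics. Proof of Theorem 1.3}

In this section constants depend only on $d$, $|\cdot|$ is the maximum norm in $\bR^d$, and $x_1$ is the first coordinate of $x$. The box $\M$ contains the cubes $U=\{x_1\le\frac13\}$ and $V=\{x_1\ge\frac23\}$. We encode sign patterns in the distances between $U$ and $V$. For a cube $Q$ with centre $c_Q$ and side $\ell$ put
\[
b_Q(x)=\tfrac12\big(\tfrac\ell2-|x-c_Q|\big)_+ .
\]

For each sufficiently large integer $j$ let $m=2^j$, $\ell_j=1/(3m)$ and $P_j=\lfloor m^d/(8j^2)\rfloor$. Subdivide $V$ into $m^d$ cubes of side $\ell_j$. Below we choose a family $\mathcal Q_j$ of these cubes and a set $\Sigma_j$ of at most $P_j$ sign vectors $\sigma=(\sigma_Q)_{Q\in\mathcal Q_j}$.

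The cube $U$ contains disjoint slabs of thickness $1/(6j^2)$, one for each $j$. The $j$th slab contains $2P_j$ cubes of side $\ell_j$ with disjoint interiors. Assign to each $\sigma\in\Sigma_j\cup(-\Sigma_j)$ its own such cube $R_\sigma$, with centre $y_\sigma$. For $x\in V$ and $y\in R_\sigma$ put
\[
h(x,y)=h(y,x)=\sum_{Q\in\mathcal Q_j}\sigma_Q\min\{b_Q(x),b_{R_\sigma}(y)\},
\]
and let $h=0$ elsewhere. Each term vanishes on the boundaries of its cubes, so $h$ is $\frac12$-Lipschitz in each variable. Also $|h|\le\frac1{12}$ and $h(x,y_\sigma)=\sum_Q\sigma_Qb_Q(x)$.

For $a=\frac13$ or $a=1$ define
\[
G(x,y)=\tfrac15+\tfrac1{10}\big(\min\{|x-y|,a\}+h(x,y)\big),\qquad
\rho(x,y)=\min\{|x-y|,G(x,y)\}.
\]
The function $G$ is symmetric, is $1$-Lipschitz in each variable, and takes values in $[\frac16,\frac13]$. These properties imply the triangle inequality for $\rho$. Clearly $\frac16|x-y|\le\rho(x,y)\le|x-y|$, and $\rho=G$ on $V\times U$.

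Given a large $N$, choose $j$ with $N\le m^d<2^dN$. Then $c\le N\mu(Q)\le\frac13$ for $Q\in\mathcal Q_j$. Since the number of points in a set is an integer, every $\D_N$ satisfies
\begin{equation}\label{frac}
|\Lambda[E,\D_N]|\ge c\qquad\text{whenever }E\subset Q,\quad\mu(E)\ge3^{-d}\mu(Q).
\end{equation}

\begin{proof}[Proof of Theorem 1.3(i)]
Take $a=\frac13$. Let $n$ be the power of two in $(P_j/2,P_j]$. Let $\mathcal Q_j$ consist of any $n$ cubes, and let $\Sigma_j$ consist of the rows of a Hadamard matrix of order $n$.

Let $r=r_0+u/10$, where $0\le u\le\ell_j/8$. The ball $B_r(y_\sigma)$ is the complement of the union of the sets $E_Q=\{b_Q>u\}$ with $\sigma_Q=1$. Hence
\[
\Lambda[B_r(y_{-\sigma}),\D_N]-\Lambda[B_r(y_\sigma),\D_N]=\sum_Q\sigma_Q\Lambda[E_Q,\D_N].
\]
The sets $E_Q$ satisfy \eqref{frac}. By orthogonality, the mean square of the right side over $\sigma\in\Sigma_j$ is at least $c^2n$. So for $p\ge2$ the mean of $|\Lambda[B_r(y),\D_N]|^p$ over the $2n$ centres $y=y_{\pm\sigma}$ is at least $(c\sqrt n/2)^p$. Integrate over $r\in[r_0,r_0+\ell_j/80]$ with respect to $\xi$, and note that $\sqrt n\ge cN^{1/2}/\log N$ and $\ell_j\ge cN^{-1/d}$.
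\end{proof}

\begin{proof}[Proof of Theorem 1.3(ii)]
Take $a=1$. Along every ray from $y$, the function $\rho(\cdot,y)$ increases at rate at least $1/20$. Integration in polar coordinates gives $\mu(S(y,r,s))\le Cs$. Together with the bi-Lipschitz equivalence, this proves \eqref{AB}.

Let $\mathcal Q_j$ be one layer of $n=m^{d-1}$ cubes whose centres have the same first coordinate $w$. The ball with centre $y_\sigma$ and radius $\frac15+\frac1{10}(w-(y_\sigma)_1)$ is
\[
B_\sigma=\Big\{x\in\M:x_1+\sum_Q\sigma_Qb_Q(x)\le w\Big\}.
\]
Therefore
\begin{equation}\label{diff}
\Lambda[B_{-\sigma},\D_N]-\Lambda[B_\sigma,\D_N]=\sum_Q\sigma_Qv_Q,\qquad v_Q=\Lambda[E_Q,\D_N],
\end{equation}
where now $E_Q=\{x:-b_Q(x)<x_1-w\le b_Q(x)\}$. This set lies in $Q$ and contains $\{|x-c_Q|<\ell_j/6\}$, so $|v_Q|\ge c$ by \eqref{frac}. The vector $v=(v_Q)$ does not depend on $\Sigma_j$. As $N$ and $\D_N$ vary with $j$ fixed, it takes at most $m^d(m^d+1)^n\le e^{Cnj}$ values.

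Fix $v$, and let $\sigma$ be uniformly random. Divide $\mathcal Q_j$ into $k=\lfloor j/8\rfloor$ groups of at least $n/(2k)$ cubes. The sum $T$ of $\sigma_Qv_Q$ over one group is symmetric and satisfies $\bE T^4\le3(\bE T^2)^2$. By the Paley--Zygmund inequality, $T\ge\frac12(\bE T^2)^{1/2}$ with probability at least $3/32$. The groups are independent, so
\begin{equation}\label{large}
\sum_Q\sigma_Qv_Q\ge c\sqrt{nk}
\end{equation}
with probability at least $16^{-k}\ge m^{-1/2}$.

Let $\Sigma_j$ consist of $P_j$ independent random sign vectors. The probability that for some $v$ none of them satisfies \eqref{large} is at most
\[
\exp\big(Cnj-P_jm^{-1/2}\big).
\]
This is less than $1$ for large $j$, because $P_jm^{-1/2}\ge cn2^{j/2}j^{-2}$. Fix $\Sigma_j$ so that for every $v$ some member satisfies \eqref{large}. By \eqref{diff}, every $\D_N$ then has discrepancy of absolute value at least $c\sqrt{nk}/2$ in one of the balls $B_{\pm\sigma}$. Since $nk\ge cN^{1-1/d}\log N$, the theorem follows.
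\end{proof}

\end{document}
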